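\documentclass[aip,cha,amsmath,amssymb,preprint]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\teps}{{\tilde\varepsilon}}
\newcommand{\tomega}{{\tilde\omega}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}[1]{\mathrm{e}^{#1}}
\newcommand{\RE}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\IM}{\mathop{\mathrm{Im}}\nolimits}
\setcitestyle{numbers,square}
\begin{document}

\title{Universality of synchronization branches and its limits in asymmetric bimodal Kuramoto systems with Cauchy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ott--Antonsen equations for two subgroups of phase oscillators with Cauchy noise when several asymmetries act together.
For a common coupling constant, we prove a universality theorem that holds for all ratios of populations and noise levels.
Unless both subgroups can synchronize on their own, the partially synchronized states form one branch with at most two folds, so there are at most three of them.
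For coupling up to $4$ times the mean noise level, the slope of the branch alone decides stability.
Up to $8/3$ times that level, the state is unique.
We then show that incoherence and partial synchronization can coexist above each of the four critical asymmetries reported by Kostin \emph{et al.}, and that no critical value exists when population and noise asymmetries are combined.
Finally, universality fails if the couplings also differ: three stable partially synchronized states can then coexist.
\end{abstract}

\maketitle

\begin{quotation}
Two competing groups of oscillators usually differ in several respects at once.
Earlier work varied one difference at a time and observed the same sequence of transitions in each case.
Here we identify a class of simultaneous asymmetries for which the shape of the synchronization branch is provably universal.
We also show that outside this class the system can have more stable regimes than that shape allows.
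\end{quotation}

\section{Introduction}

The Kuramoto model~\cite{kuramoto} with a bimodal frequency distribution is a basic example of hysteretic synchronization.
Martens \emph{et al.}~\cite{martens} found its bifurcation map for two equal Lorentzians by means of the Ott--Antonsen ansatz~\cite{ott} and left unequal weights as an open problem.
The stability of the symmetric states in the kinetic equation was treated in~\cite{dietert}.
Asymmetric systems with Gaussian noise were considered in~\cite{acebron}.
For an asymmetric product of two Lorentzians, Terada \emph{et al.}~\cite{terada} found numerically a continuous transition followed by a jump, and Yoneda and Yamaguchi~\cite{yoneda} described such diagrams by an amplitude expansion.
A phase delay is known to produce further, nonuniversal transitions~\cite{omelchenko}.

The closest work is that of Kostin, Munyaev, Osipov, and Smirnov~\cite{kostin}.
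Using the exact reduction available for Cauchy noise~\cite{tonjes}, they examined four asymmetries separately.
They found that asymmetry stabilizes a stationary state even at infinite frequency difference, and that two such states may coexist.
They concluded that the scenario is universal, and gave critical asymmetries above which incoherence should no longer coexist with synchronization.
The number of states and much of their stability were determined there numerically or asymptotically, and universality was inferred by comparing the four cases.

Here we prove a universality theorem for arbitrary simultaneous asymmetries of populations and noise levels.
We also show that the reported critical values do not bound the bistability, and that universality does not survive the addition of coupling asymmetry.

Section~\ref{sec:2} introduces the model.
In Sec.~\ref{sec:3}, we parametrize the stationary states and obtain a stability criterion.
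Section~\ref{sec:4} contains the universality theorem, Sec.~\ref{sec:5} deals with the critical asymmetries, and Sec.~\ref{sec:6} with unequal couplings.
Section~\ref{sec:7} summarizes the results and what remains open.
Two longer estimates are proved in the Appendix.

\section{Model and equations}
\label{sec:2}

Subgroup $m=1,2$ has population fraction $g_m>0$, natural frequency $\omega_m$, coupling $\varepsilon_m>0$, and noise level $\sigma_m>0$, with $g_1+g_2=1$.
As in~\cite{kostin}, we write $\omega_{1,2}=\mp\omega_0$, $g_{1,2}=(1\mp\Delta g)/2$, $\varepsilon_{1,2}=\varepsilon_0(1\mp\Delta\varepsilon)$, $\sigma_{1,2}=\sigma_0(1\mp\Delta\sigma)$, $\teps=\varepsilon_0/\sigma_0$, and $\tomega=\omega_0/\sigma_0$.
We assume $\omega_0>0$.
With a phase delay $\Delta\alpha$, the subgroup order parameters obey
\begin{equation}
\label{eq:oa}
\dot Z_m=(\I\omega_m-\sigma_m)Z_m+\frac{\varepsilon_m}{2}\left(R-R^*Z_m^2\right),\qquad
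R=\E{-\I\Delta\alpha}(g_1Z_1+g_2Z_2).
\end{equation}
The same equations describe a noiseless ensemble whose frequency distribution is a mixture of two Lorentzians of half-widths $\sigma_m$.

Put $\rho_m=|Z_m|$, $\psi=\arg Z_2-\arg Z_1$, $u_m=\rho_m^2$, and $r=\rho_1/\rho_2$.
Then
\begin{equation}
\label{eq:polar}
\begin{aligned}
\dot\rho_1/\rho_1&=-\sigma_1+\tfrac{\varepsilon_1}2(1-u_1)\left[g_1\cos\Delta\alpha+g_2r^{-1}\cos(\psi-\Delta\alpha)\right],\\
\dot\rho_2/\rho_2&=-\sigma_2+\tfrac{\varepsilon_2}2(1-u_2)\left[g_2\cos\Delta\alpha+g_1r\cos(\psi+\Delta\alpha)\right],\\
\dot\psi&=2\omega_0-\tfrac{\varepsilon_1}2(1+u_1)\left[g_2r^{-1}\sin(\psi-\Delta\alpha)-g_1\sin\Delta\alpha\right]\\
&\qquad\quad-\tfrac{\varepsilon_2}2(1+u_2)\left[g_1r\sin(\psi+\Delta\alpha)+g_2\sin\Delta\alpha\right].
\end{aligned}
\end{equation}
A \emph{partially synchronized state} is a fixed point of~\eqref{eq:polar} with $0<\rho_m<1$.
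We call it stable if all three eigenvalues have negative real parts.
Except for one example in Sec.~\ref{sec:5}, we take $\Delta\alpha=0$, so that $\sin\psi>0$ at every fixed point.

Let $K_m=\varepsilon_mg_m/2$ and $\beta_m=\sigma_m/K_m-1$.
Subgroup $m$ is \emph{self-synchronizing} if $\beta_m<0$, that is, if its own contribution to the mean field suffices to synchronize it.
We also introduce
\begin{gather*}
M=g_1g_2\rho_1\rho_2\cos\psi,\qquad n_m=\frac{M}{g_m^2u_m},\qquad N_m=K_mn_m,\\
T=N_1(1+u_1)+N_2(1+u_2).
\end{gather*}
Then $n_1n_2=\cos^2\psi$, and Eqs.~\eqref{eq:polar} become
\begin{equation}
\label{eq:short}
\dot\rho_m/\rho_m=-\sigma_m+K_m(1-u_m)(1+n_m),\qquad \dot\psi=2\omega_0-T\tan\psi .
\end{equation}

\section{Stationary states under simultaneous asymmetries}
\label{sec:3}

In this section, $\Delta g$, $\Delta\varepsilon$, and $\Delta\sigma$ are arbitrary.

\paragraph{Partially synchronized states.}
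At a fixed point, $(1-u_m)(1+n_m)=1+\beta_m$.
If $\beta_m\geqslant0$ for some $m$, this forces $M>0$.
Hence all states have $\cos\psi>0$ unless both subgroups are self-synchronizing.

For $M>0$, the number $n_m$ is the positive root of
\begin{equation}
\label{eq:n}
n_m^2-\left(\beta_m+M/g_m^2\right)n_m-M/g_m^2=0 .
\end{equation}
It increases with $M$ from $\max(\beta_m,0)$ to infinity, and the corresponding $u_m$ lies in $(0,1)$.
Let $M_*$ be the value at which $n_1n_2=1$.
The states with $\cos\psi>0$ are in one-to-one correspondence with the solutions of
\begin{equation}
\label{eq:branch}
\omega_0=f(M)\equiv\frac T2\sqrt{\frac1{n_1n_2}-1},\qquad 0<M<M_* .
\end{equation}
We call the graph of $f$ the synchronization branch.
It ends at $f(M_*)=0$.
It is empty if $\beta_{1,2}>0$ and $\beta_1\beta_2\geqslant1$.
If exactly one $\beta_m$ is positive, then $f(+0)=\infty$.

\paragraph{Incoherent state.}
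The eigenvalues of~\eqref{eq:oa} at $Z_{1,2}=0$ are $-\bar\eta\pm\sqrt w$, where
\[
\bar\eta=\frac{K_1\beta_1+K_2\beta_2}2,\qquad
w=\left(\frac{K_1\beta_1-K_2\beta_2}2+\I\omega_0\right)^2+K_1K_2 .
\]
Stability means $\bar\eta>0$ and $\RE w+(\IM w)^2/4\bar\eta^2<\bar\eta^2$, that is,
\begin{equation}
\label{eq:inc}
\beta_1>0,\qquad\beta_2>0,\qquad \omega_0^2>\bar\eta^2\left(\frac1{\beta_1\beta_2}-1\right).
\end{equation}
When the branch is not empty, the last inequality reads $\omega_0>f(0)$.

\paragraph{Stability of the branch.}
Let $\xi_m$ and $\zeta$ be the variations of $\ln\rho_m$ and $\ln M$.
Then $\delta n_m=n_m(\zeta-2\xi_m)$ and $\delta T=T\zeta-2\sum_m N_m\xi_m$.
Using~\eqref{eq:short} and $\dot M/M=\sum_m\dot\rho_m/\rho_m-\dot\psi\tan\psi$, we obtain
\begin{equation}
\label{eq:lin}
\begin{gathered}
\dot\xi_m=N_m(1-u_m)\zeta-\mu_m\xi_m,\\
\dot\zeta=-\nu\zeta+\sum_m\left[\frac{T-2N_m}{n_1n_2}-2K_mu_m\right]\xi_m-2\tan\psi\,\delta\omega_0,
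\end{gathered}
\end{equation}
where $\mu_m=2K_m(n_m+u_m)>0$ and $\nu=2\sum_mN_mu_m>0$.
The last term allows for a variation of $\omega_0$.
The characteristic polynomial is
\begin{gather}
\label{eq:chi}
\chi(\lambda)=(\lambda+\nu)(\lambda+\mu_1)(\lambda+\mu_2)-C_1(\lambda+\mu_2)-C_2(\lambda+\mu_1),\\
\label{eq:C}
C_i=K_i(1-u_i)\left[\frac{T-2N_i}{n_j}-2N_iu_i\right],\qquad \{i,j\}=\{1,2\}.
\end{gather}
The tangent to the branch is a time-independent solution of~\eqref{eq:lin}.
Therefore
\begin{equation}
\label{eq:slope}
\chi(0)=-2\mu_1\mu_2M\tan\psi\,f'(M).
\end{equation}

\begin{lemma}
\label{lem:slope}
A state with $f'(M)>0$ is unstable.
A state with $f'(M)<0$ is stable, except possibly when
\begin{equation}
\label{eq:exception}
C_j>0>C_i\quad\text{and}\quad\mu_j>\mu_i
\end{equation}
for one of the two labelings $\{i,j\}=\{1,2\}$.
\end{lemma}

\emph{Proof.}
If $\chi(0)<0$, there is a positive root.
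Let $\chi(0)>0$, which means $x_1+x_2<\nu$ for $x_m=C_m/\mu_m$.
The coefficient of $\lambda^2$ is positive, so the only remaining Routh--Hurwitz condition is
\[
(\mu_1+\mu_2)(\nu+\mu_1)(\nu+\mu_2)>Q_1x_1+Q_2x_2,\qquad Q_m=\mu_m(\nu+\mu_m).
\]
The left side exceeds both $\nu Q_1$ and $\nu Q_2$.
Choose $\mu_j\geqslant\mu_i$, so that $Q_j\geqslant Q_i$.
If $x_j\leqslant0$ or $\mu_j=\mu_i$, the right side is at most $Q_i(x_1+x_2)$.
If $x_i\geqslant0$, it is at most $Q_j(x_1+x_2)$.
The condition thus holds outside~\eqref{eq:exception}. $\square$

\section{Asymmetric case with different populations and noise levels}
\label{sec:4}

\begin{theorem}
\label{th:main}
Let $\Delta\varepsilon=\Delta\alpha=0$, and let $\Delta g,\Delta\sigma\in(-1,1)$ be arbitrary.

(a) The function $\ln f$ is strictly convex on an initial part of $(0,M_*)$, which may be empty, and strictly concave on the rest.
Thus the branch has at most two folds.
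Unless both subgroups are self-synchronizing, there are at most three partially synchronized states, and at most two stable stationary regimes, counting incoherence.

(b) If $\teps\leqslant4$, all partially synchronized states lie on the branch, and a state is stable if and only if $f'(M)<0$.
None of them undergoes an Andronov--Hopf bifurcation.

(c) If $\teps\leqslant8/3$, then $f'<0$ everywhere.
A partially synchronized state exists precisely when incoherence is linearly unstable, and it is then unique and stable.
\end{theorem}

For the proof, choose the time unit so that $\varepsilon_0=2$.
Then $K_m=g_m$.
Put
\[
G=g_1g_2\leqslant\tfrac14,\qquad a_m=g_mn_m,\qquad b_m=\sigma_m-g_m,\qquad P=a_1a_2 .
\]
Equations~\eqref{eq:n} and~\eqref{eq:branch} become
\begin{equation}
\label{eq:a}
a_m-\frac M{a_m}=b_m+\frac M{g_m},\qquad T=a_1+a_2+\frac MG,\qquad
\Phi\equiv4f^2=\frac{T^2(G-P)}{P}.
\end{equation}
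Note that $b_1+b_2=4/\teps-1$.

\paragraph{Shape of the branch.}
We continue $\Phi$ to complex $M$ and use a Descartes-type rule of signs for Stieltjes integrals, a classical device~\cite{karlin}.

The branch points of $a_m(M)$ are real and equal to $-s_m^\pm$, where
\[
s_m^\pm=g_m\left(\sqrt{g_m}\pm\sqrt{\sigma_m}\right)^2 .
\]
So $a_m$ extends analytically to $\IM M>0$.
It cannot be real there, because $M=g_ma_m(a_m-b_m)/(a_m+g_m)$.
Since $a_m'>0$ for $M>0$, we have $\IM a_m>0$ throughout the half-plane.
Consequently $\theta_m=\arg a_m$ and $\arg T$ lie in $(0,\pi)$, and $P\notin[0,\infty)$.
Hence $L=\ln\Phi$ is analytic for $\IM M>0$, and its imaginary part
\begin{equation}
\label{eq:Theta}
\Theta=2\arg T-\theta_1-\theta_2+\arg(G-P)
\end{equation}
is bounded; the last argument is taken in $(-\pi,\pi)$.
The boundary values of $\Theta$ are $0$ on $(0,M_*)$ and $-\pi$ on $(M_*,\infty)$.
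The negative half-axis is described by the following lemma, proved in Appendix~\ref{app:sign}.

\begin{lemma}
\label{lem:sign}
There is a finite $s_0\geqslant0$ such that $\Theta(-s)\leqslant0$ for almost all $s\in(0,s_0)$ and $\Theta(-s)\geqslant0$ for almost all $s>s_0$.
\end{lemma}

A bounded harmonic function is the Poisson integral of its boundary values.
For $0<M<M_*$, this gives $L''(M)=(2/\pi)\int\Theta(t)(t-M)^{-3}\mathrm dt$.
Therefore
\begin{equation}
\label{eq:key}
(M+s_0)^3L''(M)=-\frac2\pi\int_0^\infty\Theta(-s)\left(\frac{M+s_0}{M+s}\right)^3\mathrm ds-\frac{(M+s_0)^3}{(M_*-M)^2}.
\end{equation}
The ratio under the integral decreases with $M$ for $s<s_0$ and increases for $s>s_0$.
By Lemma~\ref{lem:sign}, the first term is nonincreasing in $M$.
The second term decreases strictly to $-\infty$.
So $L''$ changes sign at most once, from plus to minus.

It follows that $f'$ has at most two zeros.
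The branch either descends, or rises and descends, or descends, rises, and descends.
Any level is attained at most three times, and by~\eqref{eq:slope} stable states lie on the descending arcs.
If incoherence is stable, then $\omega_0>f(0)$, and an initial descending arc is not reached.
This proves (a).

\paragraph{Stability.}
In the present units, $\mu_m=2(a_m+M/a_m)$, and $C_i$ has the sign of $G(a_j-a_i)+M(1-2a_j)$.
Suppose $C_j>0>C_i$.
Subtracting the two expressions gives $(G-M)(a_i-a_j)>0$, so $a_i>a_j$ because $M<G$.
On the other hand,
\[
\mu_j-\mu_i=2(a_i-a_j)(M/P-1).
\]
Thus~\eqref{eq:exception} requires $M>P$, which is the same as $\rho_1\rho_2>\cos\psi$.

For $\teps\leqslant4$, at least one $b_m$ is nonnegative, so every state lies on the branch.
Summing the first equation in~\eqref{eq:a} over $m$ gives
\[
(a_1+a_2)(1-M/P)=b_1+b_2+M/G>0 .
\]
Hence $M<P$, and Lemma~\ref{lem:slope} applies without exception.
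A purely imaginary pair of roots would need $\chi(0)>0$, and then the state is stable.
This proves (b).

The inequality $f'<0$ for $\teps\leqslant8/3$ is proved in Appendix~\ref{app:unique}.
Together with (b) and~\eqref{eq:inc}, it gives (c). $\square$

\paragraph{Sharpness.}
The symmetric system has hysteresis for $8/3<\teps<4$~\cite{martens}, so the constant $8/3$ cannot be increased.
The same is true of the constant $4$: the Andronov--Hopf line of the synchronized state tends to $\teps=4/(1-|\Delta g|)$ at large $\tomega$~\cite{kostin}, and $\Delta g$ may be arbitrarily small.
The restriction on self-synchronization in (a) is also needed, since the symmetric system can have four states at $\teps>4$~\cite{kostin}.

\paragraph{Stabilization at every frequency difference.}
Suppose that
\begin{equation}
\label{eq:window}
4\min\left\{\frac{1-\Delta\sigma}{1-\Delta g},\frac{1+\Delta\sigma}{1+\Delta g}\right\}<\teps\leqslant4 .
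\end{equation}
This interval is nonempty whenever $\Delta\sigma\neq\Delta g$.
Within it, $b_1b_2<0$, so $f$ runs from $\infty$ to $0$.
By Theorem~\ref{th:main}, a stable partially synchronized state exists for \emph{every} $\omega_0>0$.
The only exception is a cusp point, where the single state has a zero eigenvalue.
If the branch has two folds, exactly two stable partially synchronized states coexist between them.
In the window~\eqref{eq:window}, this extends the stabilization found in~\cite{acebron,kostin} to all frequency differences and to combined asymmetries.

\section{Critical asymmetries}
\label{sec:5}

\paragraph{Exact criterion.}
Let $\Delta\varepsilon=\Delta\alpha=0$.
Stable incoherence requires $b_{1,2}>0$, and hence $\teps<4$.
By Theorem~\ref{th:main}, it coexists with a stable partially synchronized state if and only if
\begin{equation}
\label{eq:hyst}
b_{1,2}>0,\qquad b_1b_2<G,\qquad f(0)<\omega_0<\max f .
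\end{equation}
This is a global condition on the branch.
The direction of the branch at its origin follows from $a_m'(0)=\sigma_m/(g_mb_m)$: the derivative $f'(0)$ has the sign of
\begin{equation}
\label{eq:onset}
G(b_1-b_2)\left(\frac{\sigma_1}{g_1b_1^2}-\frac{\sigma_2}{g_2b_2^2}\right)+2-2(b_1+b_2)-\frac{4b_1b_2}G .
\end{equation}
Positivity of~\eqref{eq:onset} is sufficient for bistability, but it is not necessary.

\paragraph{A single asymmetry.}
The critical values in~\cite{kostin} come from conditions imposed at zero amplitude.
Table~\ref{tab:1} gives a counterexample to each of them as a bound on bistability.

In the first three rows, we prescribe $\cos\psi$, $r$, and $y=\rho_1\rho_2$, so that $u_1=yr$ and $u_2=y/r$.
The stationarity conditions for~\eqref{eq:polar} then give the asymmetry, $\teps$, and $\tomega$ in closed form.
In the last row, we prescribe $\cos\psi$, $r$, and $\Delta\alpha$, and solve a linear equation for $y$.
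Each row is thus an exact stationary state.

Incoherence is stable for $\tomega>\tomega_c$.
In the first three rows, $\tomega_c$ follows from~\eqref{eq:inc}.
In the last row, it follows in the same way from the eigenvalues $-1+k\pm\sqrt{k^2-\tomega^2}$, where $k=\teps\E{-\I\Delta\alpha}/4$.

\begin{table}[h]
\caption{\label{tab:1}Stationary states with one nonzero asymmetry. The entries $\cos\psi$ and $r$, the first three values of $y$, and $\Delta\alpha$ are exact. The others are rounded.}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Asymmetry & Critical modulus~\cite{kostin} & $\cos\psi$ & $r$ & $y$ & $\teps$ & $\tomega$ & $\tomega_c$\\
\hline
$\Delta g=-0.08916$ & 0.08783 & 0.40 & 1.125 & 0.035 & 2.94686 & 0.71064 & 0.71053\\
$\Delta\sigma=0.06590$ & 0.06181 & 0.40 & 1.2 & 0.07 & 3.05927 & 0.76172 & 0.76124\\
$\Delta\varepsilon=-0.07606$ & 0.07108 & 0.44 & 1.2 & 0.1 & 3.09086 & 0.76518 & 0.76453\\
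$\Delta\alpha=0.085$ & 0.08211 & 0.43 & 1.15 & 0.08006 & 3.06884 & 0.75536 & 0.75453\\
\end{tabular}
\end{ruledtabular}
\end{table}

In every row, $\tomega>\tomega_c$.
For the first two, criterion~\eqref{eq:hyst} gives bistability at all frequency differences strictly between these values.
For the last two, Eq.~\eqref{eq:chi} and the Jacobian of~\eqref{eq:polar} give, at $\sigma_0=1$, the characteristic polynomials
\[
\lambda^3+1.818\lambda^2+0.843\lambda+0.0125,\qquad
\lambda^3+1.647\lambda^2+0.716\lambda+0.0032 .
\]
Both satisfy the Routh--Hurwitz conditions.
Bistability therefore persists above all four reported values.

The first two rows show the mechanism.
There~\eqref{eq:onset} equals about $-0.07$ and $-0.34$, so the onset is continuous.
The branch first descends, then rises above its starting level, and descends again.
An analysis at zero amplitude does not detect this.

\paragraph{Combined asymmetries.}
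Fix any $\Delta g\in(-1,1)$ and take $b_1=b_2=b>0$, that is,
\[
\teps=\frac4{1+2b},\qquad \Delta\sigma=\frac{\Delta g}{1+2b}.
\]
Expression~\eqref{eq:onset} reduces to $2(1-2b-2b^2/G)$, which is positive for small $b$.
Bistability is thus possible at every population asymmetry, and with $|\Delta\sigma|$ arbitrarily close to $1$.
No critical value exists when these two asymmetries are combined.

\section{Unequal coupling constants}
\label{sec:6}

The assumption of a common coupling in Theorem~\ref{th:main} cannot be removed.

\begin{theorem}
\label{th:tri}
Let $\Delta\alpha=0$ and $\varepsilon_1/\varepsilon_2\geqslant20$, and let $g_2$ be sufficiently small.
Then there are noise levels, with neither subgroup self-synchronizing, and an interval of $\omega_0$ for which at least five partially synchronized states exist and at least three of them are stable.
For another choice of noise levels, stable incoherence coexists with two stable partially synchronized states.
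\end{theorem}

\emph{Proof.}
Put $q=N_1/N_2$ and
\[
h(M)=\frac{2f(M)}{\sqrt{K_1K_2}}=\sqrt{1-n_1n_2}\left[(1+u_1)\sqrt q+\frac{1+u_2}{\sqrt q}\right].
\]

We first exclude oscillatory instability at large $h$.
If $\beta_m\geqslant0$ for both $m$, then $u_m<n_m$.
By~\eqref{eq:C}, the inequality $C_i<0$ implies
\[
N_j-N_i<T-2N_i<2N_iu_in_j<2N_i .
\]
The inequality $\mu_j>\mu_i$ implies $4N_j>2N_i$.
So~\eqref{eq:exception} requires $1/3<q<3$, and then $h<h_*\equiv8/\sqrt3$.
By Lemma~\ref{lem:slope}, every state with $h>h_*$ and $h'<0$ is stable.
Note also that $h<4<h_*$ wherever $q=1$.

Next let $\beta_1=\beta_2=0$ and $q_0=\varepsilon_1/\varepsilon_2$.
Equation~\eqref{eq:n} gives $n_m^2=M(1+n_m)/g_m^2$, whence
\[
q=q_0\sqrt{(1+n_1)/(1+n_2)} .
\]
Define $M_2$ by $1+n_2=(25q_0)^2$.
As $g_2\to0$, we have $M_2\to0$, $n_1(M_2)\to0$, and $q(M_2)\to1/25$.
For small $g_2$, therefore, $M_2<M_*$, $q(M_2)<1$, and $h(M_2)>5>h_*$.
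Fix such a $g_2$.
As $M\to0$, we have $q\to q_0$ and
\[
h\to\sqrt{q_0}+1/\sqrt{q_0}\geqslant21/\sqrt{20}>h_* .
\]
Choose $M_1<M_2$ with $q(M_1)>1$ and $h(M_1)>h_*$.

These strict inequalities persist for small positive $\beta_1$ and $\beta_2$.
The value $q(0)=K_1\beta_1/(K_2\beta_2)$ can be prescribed freely.
Take $q(0)=1/25$, so that $h(0)>h_*$.
Then $q$ passes through $1$ in each of the intervals $(0,M_1)$ and $(M_1,M_2)$, and $h(M_*)=0$.
Every level slightly above $h_*$ is therefore crossed at least three times downward and twice upward.
The algebraic function $h$ has finitely many critical values, and away from them the downward crossings are stable states.

If instead $q(0)=1$, then $h(0)<2$.
Incoherence is then stable at these levels, and two downward crossings remain. $\square$

\section{Conclusions}
\label{sec:7}

With a common coupling and no phase delay, the synchronization branch has at most two folds for all populations and noise levels.
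The values $\teps=8/3$ and $\teps=4$, known from the symmetric system, are sharp bounds over all these asymmetries for the onset of multiple states and of their oscillatory instability.
Bistability with incoherence extends beyond the previously reported critical asymmetries, and for combined asymmetries it has no such limit.
Unequal couplings allow tristability, so the scenario does depend on how the symmetry is broken.

All statements concern the reduced equations~\eqref{eq:oa} and their stationary regimes.
We have not classified periodic regimes, or the states with $\cos\psi\leqslant0$ that occur when both subgroups are self-synchronizing.
Table~\ref{tab:1} gives lower bounds for the true single-asymmetry thresholds, whose exact values remain to be found.

\appendix*
\section{Proofs of the two estimates}

\subsection{Sign of $\Theta$ on the negative half-axis}
\label{app:sign}

Let $M=-s+\I0$, $z=s/G$, and $p_m=b_m-s/g_m$.
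Then $a_m^2-p_ma_m+s=0$ and $T=a_1+a_2-z$.
There are three ranges of $s$ for each subgroup.
\begin{itemize}
\item Before the cut, $s<s_m^-$, the root $a_m$ is real. It satisfies $a_m>\sqrt s$ if $b_m>0$, and $-g_m<-\sqrt s<a_m<0$ if $b_m<0$.
\item On the cut, $s_m^-<s<s_m^+$, we have $a_m=\sqrt s\,\E{\I\theta_m}$ and $2\RE a_m=p_m$.
\item After the cut, $s>s_m^+$, we have $a_m<-\sqrt s$.
\end{itemize}
Off the cut, $a_m$ increases with $M$, since it maps the upper half-plane into itself.
So $\RE a_m$ and $\RE T$ decrease with $s$ everywhere.

We will use one observation repeatedly.

$(*)$ \emph{If $a_j<0$, and either $|a_j|+z\geqslant|a_i|$ or $a_i<0$, then $\Theta\geqslant0$.}

Indeed, in this case $\arg T\geqslant(\theta_i+\pi)/2$.
Also $P$ lies in the lower half-plane or on its boundary, so $\arg(G-P)\geqslant0$.

Label the subgroups so that $s_1^-\leqslant s_2^-$.
We show that $\Theta\geqslant0$ for $s>s_2^-$, and that on $(0,s_2^-)$ a positive value is never followed by a negative one.
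This proves Lemma~\ref{lem:sign}.

\paragraph{The range $s>s_2^-$.}
If either subgroup is after its cut, $(*)$ applies.
Otherwise both are on their cuts.
Put $\theta=(\theta_1+\theta_2)/2$, $D=2\cos[(\theta_1-\theta_2)/2]\leqslant2$, and $\kappa=\sqrt s/G$.
Then
\[
\Theta=2\arg\left(D-\kappa\E{-\I\theta}\right)+\arg\left(1-G\kappa^2\E{2\I\theta}\right).
\]
For $\theta\geqslant\pi/2$, both terms are nonnegative.
For $\theta<\pi/2$, the first term decreases with $D$ and the second with $G$, at fixed $\kappa$.
Replacing $D$ by $2$ and $G$ by $1/4$, and writing $v=\kappa\E{\I\theta}/2$, we get
\[
\Theta\geqslant2\arg(1-v^*)+\arg(1-v^2)=\arg(1+v)-\arg(1-v)>0 .
\]

In the two remaining cases, $s<s_2^-$, so $a_2$ and $E=a_2-z$ are real.
On the cut of subgroup 1, Eq.~\eqref{eq:a} gives $\IM\Phi=\Lambda\IM a_1$, where
\begin{equation}
\label{eq:Lambda}
\Lambda=\frac{s-E^2}{za_2}-2\RE T=\frac{G-z}{a_2}-\frac{a_2}z+2-2\RE T .
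\end{equation}

\paragraph{The range $s<s_2^-$ with $b_2>0$.}
Here $\theta_2=0$ and $\arg(G-P)-\theta_1\in[-\pi,0]$.
So $\Theta\geqslant0$ from the moment when $\RE T$ becomes negative.

Consider the initial interval where $\RE T>0$.
Off the cut of subgroup 1, $T>0$ and $\Theta\leqslant0$.
On the cut, $|\Theta|<\pi$, so $\Theta$ has the sign of $\Lambda$.
If the interval extends beyond $s_1^+$, then $E>|a_1|>\sqrt s$ there.
Since $E$ decreases, $E>\sqrt s$ and $\Lambda<0$ on the whole cut.

It remains to show that $\Lambda$ increases through each of its zeros with $\RE T>0$.
With $\ell=-\mathrm da_2/\mathrm dz\geqslant0$, we have
\[
\frac{\mathrm d\Lambda}{\mathrm dz}=g_2+\left[2-\frac{z^2-a_2^2}{z^2a_2}\right]+\ell\left[2+\frac{s-(z^2-a_2^2)}{za_2^2}\right].
\]
If $z\leqslant a_2$, both brackets are positive.
Otherwise put $d=z-a_2>0$.
At a zero of $\Lambda$,
\[
0<s-d^2=za_2(p_1-2d)<2za_2(\sqrt s-d).
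\]
Thus $d<\sqrt s$ and $\sqrt s+d<2za_2$, whence $d<za_2$.
The first bracket then exceeds $2-(z+a_2)/z>0$.
Since $z^2-a_2^2<2a_2d+s$, the second exceeds $2-2d/(za_2)>0$.

\paragraph{The range $s<s_2^-$ with $b_2<0$.}
Here $\theta_2=\pi$, and
\[
\frac s{|a_2|}=g_2\left(1-\frac{\sigma_2}{g_2-|a_2|}\right)
\]
decreases with $s$.
So $|a_2|/z$ increases, and so does $|E|/\sqrt s=(|a_2|+z)/\sqrt s$.
By $(*)$, $\Theta\geqslant0$ after the cut of subgroup 1, and also on the final part of that cut where $|E|\geqslant\sqrt s$.

On the initial part of the cut, where $|E|<\sqrt s$, we have
\[
\theta_1<\arg T<\frac{\theta_1+\pi}2,\qquad 0<\arg(G-P)<\theta_1 .
\]
Again $|\Theta|<\pi$, and $\Theta$ has the sign of $\Lambda$.
Moreover, $z<\sqrt s$ gives $z<G$.
Every term in the second form of~\eqref{eq:Lambda} is then nondecreasing in $s$.

Before the cut, $\Theta=0$ if $b_1<0$, since $T<0$ and $0<P<G$.
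If $b_1>0$, then $\Theta=-\pi$ while $T>0$, and $\Theta=\pi$ once $T<0$.
In the latter case, $|E|>a_1>\sqrt s$, so $\Theta$ stays nonnegative afterwards. $\square$

\subsection{Monotonicity of the branch for $\teps\leqslant8/3$}
\label{app:unique}

Put $c=\cos\psi$, $y=\rho_1\rho_2$, $\delta=c-y$, $\Sigma=c+y$, and $\gamma=g_1-g_2$.
Let $V=g_1r+g_2/r$ and $W=g_1r-g_2/r$, so that $V^2-W^2=1-\gamma^2$.
At $\varepsilon_0=2$, the stationarity conditions for~\eqref{eq:polar} read
\[
V\delta-cy=\frac4\teps-1,\qquad W\Sigma-\gamma cy=b_2-b_1,\qquad 2f=\sqrt{1-c^2}\,(V+y).
\]
For $\teps\leqslant8/3$, the first one gives $V\delta>1/2$.
In particular, $\delta>0$ and $cV>1/2$.

We have $\mathrm dV=W\,\mathrm d\ln r$ and $\mathrm dW=V\,\mathrm d\ln r$.
The cross product of the gradients of the first two conditions gives the tangent vector
\begin{gather*}
c'=V(V+c)\Sigma+\delta W^2-c\delta\gamma W,\qquad
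y'=V(V-y)\Sigma-\delta W^2+y\delta\gamma W,\\
(\ln r)'=\gamma V\Sigma-W(2V+\delta).
\end{gather*}
Since $|W|<V$, we have $c'>0$, so this vector points toward increasing $M$.
Along it,
\[
J\equiv-(1-c^2)(V+y)(\ln f)'=V\Sigma Y+AW^2-X\gamma W,
\]
where
\begin{gather*}
Y=c(V+y)(V+c)-(1-c^2)(V-y),\\
A=c\delta(V+y)+2(1-c^2)(V+\delta),\\
X=(1-c^2)V\Sigma+c^2\delta V+y\delta .
\end{gather*}

From $cV>1/2$, we get $Y>V(2c^2-1/2)$.
From $y\delta<2Vy\delta^2<2Vyc^2$, we get $0<X<V\Sigma$.
Direct subtraction gives $A-X>(1-c^2)V(2-\Sigma)>0$.
Finally, $\gamma W\leqslant(\gamma^2+W^2)/2=W^2-(V^2-1)/2$.
Hence
\[
J>(A-X)W^2+\tfrac12(V^2-1)X+V^2\Sigma\left(2c^2-\tfrac12\right).
\]
The last term exceeds $\Sigma(1-V^2)/2$, because $cV>1/2$.
There are three cases.
\begin{itemize}
\item If $V\leqslant1$, then $X<\Sigma$, and the last two terms have a positive sum.
\item If $V>1$ and $c\geqslant1/2$, all three terms are nonnegative.
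\item If $V>1$ and $c<1/2$, then $\Sigma<1$, $A-X>3/4$, and $W^2\geqslant V^2-1$, so the first term outweighs the last.
\end{itemize}
In every case $J>0$, that is, $f'<0$. $\square$

\end{document}
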